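# Space curves which are complete intersections to any finite order

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $r$ we construct a smooth connected curve in $\mathbf P^3$ which is cut out by two equations in its $r$-th infinitesimal neighbourhood, but is not a complete intersection. In characteristic zero we prove a converse: two equations to order $r\ge2$ force a complete intersection once $r$ reaches the smaller of their degrees. This bound is optimal up to a constant factor. We deduce that the order is bounded on every biliaison class except the ACM one.

## 0. Introduction

Let $C$ be a smooth connected curve in $\mathbf P=\mathbf P^3_{\mathbf k}$, with $\mathbf k$ algebraically closed, and let $\mathcal J_C$ be its ideal sheaf. We write $R=\mathbf k[x_0,\dots,x_3]$, $\mathfrak m=(x_0,\dots,x_3)$, and
$$A(C)=H^0_*(\mathcal O_C),\qquad M(C)=H^1_*(\mathcal J_C)=\operatorname{coker}(R\to A(C)).$$
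As usual, $s(C)$ is the least degree of a surface containing $C$, and $e(C)$ is the largest $n$ with $h^1(\mathcal O_C(n))\neq0$.

For $r\ge1$ we call $C$ a *complete intersection of order $r$ and type $(a,b)$* if there are sections
$$u\in H^0(\mathcal J_C/\mathcal J_C^{r+1}(a)),\qquad v\in H^0(\mathcal J_C/\mathcal J_C^{r+1}(b))$$
which generate $\mathcal J_C/\mathcal J_C^{r+1}$. For $r=1$ this says that the normal bundle of $C$ is $\mathcal O_C(a)\oplus\mathcal O_C(b)$.

By Rao [R], the module $M(C)$ determines the biliaison class of $C$. By Strano [S], $C$ is reached from a minimal curve of that class by ascending elementary biliaisons. One may ask whether the simplest class, that of the complete intersections, can be recognized from equations given only near the curve.

Several results point in this direction. A split normal bundle forces a complete intersection for complex submanifolds of $\mathbf P^n$ of dimension $>n/2$ (a consequence of Faltings' criterion [F], see [B]) and for smooth surfaces in $\mathbf P^4$ [BP]. For curves see [BE], and [HH], [EGPS] for the splitting of the normal sequence on a surface. At the other extreme, two equations on the whole formal neighbourhood of $C$ come from two forms, by the theory of formal functions [HM].

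We show that no fixed finite order is enough:

*For every $r$ there is a smooth connected curve in $\mathbf P^3$ which is a complete intersection of order $r$ and is not ACM.*

The case $r=1$ is elementary (Example 1); the point is that $r$ is arbitrary. We also determine, up to a constant factor, the order which does suffice for a given type. We do not settle the related question whether a smooth limit of complete intersections in characteristic zero is a complete intersection (see [K] for positive characteristic).

Section 1 states the main result (Theorem 1) and constructs the curves. Section 2 proves the converse part. Section 3 gives the consequences for biliaison classes.

We identify sections of $\mathcal O_{\mathbf P}/\mathcal J_C^j(n)$ with homogeneous sections of degree $n$ on the corresponding thickening of the punctured cone $\widehat C\subset\mathbf A^4\setminus0$. The derivative $\partial_i=\partial/\partial x_i$ of a section defined modulo $\mathcal J_C^{j+1}$ is defined modulo $\mathcal J_C^j$, and Euler's formula holds modulo $\mathcal J_C^j$.

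## 1.

We begin with the statement of the main result. Put $m=2$ if $\operatorname{char}\mathbf k\ne2$, and $m=3$ otherwise.

**Theorem 1.**

a) *Let $r,\ell\ge1$ and put $\alpha=mr+1$, $\beta=\alpha+m$. There is a smooth connected curve $C\subset\mathbf P^3$ which is a complete intersection of order $r$ and type*
$$(a,b)=(\ell m\beta,\ \ell\alpha\beta),$$
*has degree $mab$, and satisfies $M(C)_n=0$ for $n<\ell m$ and $M(C)_{\ell m}\ne0$. In particular $C$ is not ACM.*

b) *Assume $\operatorname{char}\mathbf k=0$. Let $C$ be a complete intersection of order $r\ge2$ and type $(a,b)$, with $a\le b$. If $r\ge a$, or if $\mathfrak m^{r-1}M(C)=0$, then $C$ is the complete intersection of two surfaces of degrees $a$ and $b$.*

*Proof.* This section is devoted to a). We first reduce it to the construction of a weighted homogeneous map of the plane. Pulling back from weighted cones is a device that goes back to Horrocks [H].

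Give positive degrees to the variables of $K=\mathbf k[s,t]$, and positive degrees $d_0,\dots,d_3$ to those of $P=\mathbf k[x,y,z,w]$. Let $\varphi:\mathbf A^2\to\mathbf A^4$ be a finite morphism given by a graded homomorphism $P\to K$, and let $Q$ be the cokernel of this homomorphism.

**Proposition 1.** *Suppose that $\varphi$ embeds $\mathbf A^2\setminus0$ as a closed surface $X\subset\mathbf A^4\setminus0$, with ideal sheaf $\mathcal I$. Suppose that $\mathcal I/\mathcal I^{r+1}$ is generated by two global homogeneous sections of degrees $a,b$. Let $g:\mathbf A^4\to\mathbf A^4$ be given by general forms $g_i\in R$ of degrees $d_i$.*

*Then $g^{-1}(X)$ is the punctured cone over a smooth connected curve $C$, which is a complete intersection of order $r$ and type $(a,b)$. Moreover*
$$M(C)=R\otimes_PQ,\qquad \deg C=\frac{d_0d_1d_2d_3}{\deg s\cdot\deg t}.$$

*Proof of Proposition 1.* The $g_i$ form a regular sequence, so $R$ is a finite free $P$-module.

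We check that $g$ is transversal to $X$. Fix a point of $\mathbf P^3$, which we may represent by $p=(1,0,0,0)$. The linear map
$$g\longmapsto\bigl(g(p),\ \partial_1g(p),\ \partial_2g(p),\ \partial_3g(p)\bigr)\in(\mathbf k^4)^4$$
is surjective. Failure of transversality at $p$ requires $g(p)\in X$, a condition of codimension 2. It also requires that the three derivatives do not span the two-dimensional normal space to $X$, a further condition of codimension 2. Transversality is invariant under scaling of $p$, and $\dim\mathbf P^3=3<4$. So a general $g$ is transversal everywhere.

Thus $g^{-1}(X)=\widehat C$ for a smooth curve $C$. The two generators of $\mathcal I/\mathcal I^{r+1}$ pull back to generators of $\mathcal J_C/\mathcal J_C^{r+1}$ of the same degrees.

The graded ring $B=R\otimes_PK$ is finite and free over $K$, hence has depth 2. Its punctured spectrum is $\widehat C$, so $B=A(C)$. Since $B_0=\mathbf k$, the curve is connected. Also $M(C)=\operatorname{coker}(R\to B)=R\otimes_PQ$. The degree is read from the Hilbert series of $B$, which is
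$$\frac{\prod_i(1-T^{d_i})}{(1-T)^4(1-T^{\deg s})(1-T^{\deg t})}.\qquad\square$$

The next proposition is the main tool. It says that a sufficiently high fractional power is regular to order $r$, even where it branches.

**Proposition 2.** *Let $X$ be a smooth irreducible closed subvariety of a smooth variety, with ideal sheaf $\mathcal I$. Let $f\in H^0(\mathcal O/\mathcal I^{r+1})$ satisfy $f|_X=\tau^m$, where $0\ne\tau\in H^0(\mathcal O_X)$. For every integer $q\ge mr$ there is a unique $\xi\in H^0(\mathcal O/\mathcal I^{r+1})$ such that*
$$\xi^m=f^q,\qquad \xi|_X=\tau^q.$$
*Along $X$ one has $d\xi=\frac qm\,\tau^{q-m}\,df$.*

*Proof of Proposition 2.* The sheaves $\mathcal I^j/\mathcal I^{j+1}$ are locally free on $X$. Hence $\mathcal O/\mathcal I^{r+1}$ embeds in its generic stalk, which is an Artinian local ring. There the quotient of two solutions is an $m$-th root of unity congruent to 1 modulo the maximal ideal. It equals 1, because $m$ is invertible. This proves uniqueness on every open set, so it is enough to construct $\xi$ locally.

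Lift $\tau$ locally to a function $T$ and write $f=T^m+\epsilon$, with $\epsilon\in\mathcal I$. Put
$$\xi=\sum_{j=0}^r\binom{q/m}{j}\,T^{q-mj}\epsilon^j.$$
The binomial coefficients lie in $\mathbf Z[1/m]$ and the exponents are non-negative, so $\xi$ is regular. It restricts to $\tau^q$. In the generic stalk it is the expansion of $T^q(1+\epsilon/T^m)^{q/m}$, so $\xi^m=f^q$. Finally, along $X$,
$$d\xi=q\tau^{q-1}dT+\tfrac qm\tau^{q-m}d\epsilon=\tfrac qm\tau^{q-m}df.\qquad\square$$

We write $f^{q/m}$ for $\xi$. If $X$ is a weighted cone and $f,\tau$ are homogeneous, uniqueness shows that $f^{q/m}$ is homogeneous of degree $q\deg\tau$.

Now put $\deg s=\ell\alpha$ and $\deg t=\ell m$, and consider
$$\varphi(s,t)=(x,y,z,w)=\bigl(t^m,\ st,\ s^m+t^\alpha,\ s^\beta\bigr).$$
The degrees of $x,y,z,w$ are $\ell m^2,\ \ell\beta,\ \ell m\alpha,\ \ell\alpha\beta$.

**Proposition 3.** *This $\varphi$ satisfies the hypotheses of Proposition 1, with $a=\ell m\beta$ and $b=\ell\alpha\beta$.*

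*Proof of Proposition 3.* The morphism is finite, since $t^m$ and $s^\beta$ are among its components.

On the open set $x\ne0$ we have $t^m=x$ and $t^\alpha=z-y^m/x$. Therefore
$$t=x^{-r}(z-y^m/x),\qquad s=y\,t^{m-1}/x,$$
and $\varphi$ is a closed embedding over this set.

The preimage of $x=0$ is the line $t=0$, on which $\varphi=(0,0,s^m,s^\beta)$. This is injective because $\gcd(m,\beta)=1$. At a point of this line with $s\neq0$, the forms $\varphi^*dy=s\,dt$ and $\varphi^*dz=ms^{m-1}ds$ are independent. So off the origin $\varphi$ is finite, injective and unramified, hence a closed embedding. In particular $s,t$ are regular functions on $X$.

We apply Proposition 2 twice, which is allowed since $\alpha,\beta\ge mr$. As $x|_X=t^m$, the section $x^{\alpha/m}$ is defined and restricts to $t^\alpha$. Then
$$z'=z-x^{\alpha/m}$$
restricts to $s^m$. So $(z')^{\beta/m}$ is defined and restricts to $s^\beta$. The sections
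$$u=y^m-xz',\qquad v=w-(z')^{\beta/m}$$
of $\mathcal O/\mathcal I^{r+1}$ vanish on $X$, and are homogeneous of degrees $a$ and $b$.

Along $X$ we have
$$dz'=dz-\tfrac\alpha m\,t^{\alpha-m}dx,\qquad dv=dw-\tfrac\beta m\,s^{\beta-m}dz'.$$
Hence $dx,dy,dz',dv$ is a basis of $\Omega^1_{\mathbf A^4}|_X$. In this basis
$$du=-s^m\,dx+m\,y^{m-1}dy-t^m\,dz'.$$
Since $s,t$ have no common zero on $X$, the forms $du,dv$ are everywhere independent. So $u,v$ generate $\mathcal I/\mathcal I^2$, and by Nakayama's lemma they generate $\mathcal I/\mathcal I^{r+1}$. $\square$

We can now finish the proof of a). Propositions 1 and 3 give a smooth connected curve of the required order and type, of degree
$$\frac{\ell m^2\cdot\ell\beta\cdot\ell m\alpha\cdot\ell\alpha\beta}{\ell\alpha\cdot\ell m}=mab.$$
The least positive degree occurring in $K$ is $\deg t=\ell m$, while $x,y,z,w$ all have larger degree. So $Q$ begins exactly in degree $\ell m$. Since $R$ is free over $P$, the same holds for $M(C)=R\otimes_PQ$.

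**Remark 1.** The map $(t^m,st,s^m,0)$ is an étale cover of degree $m$ of the punctured complete intersection $y^m-xz=w=0$. The terms $t^\alpha$ and $s^\beta$ separate its sheets. Proposition 2 removes these terms, to order $r$, by a change of coordinates near $X$. This explains why the degree is $m$ times that of a complete intersection.

**Remark 2.** For a given $r$ we may take $\ell$ as large as we please. So adding the hypothesis that $C$ is $n$-normal for all $n$ up to a fixed bound does not give a criterion either.

## 2.

In this section we prove part b) of Theorem 1, so $\operatorname{char}\mathbf k=0$. Let $u,v$ be the given generators and put $d=\deg C$. We have
$$\mathcal J_C/\mathcal J_C^2=\mathcal O_C(-a)\oplus\mathcal O_C(-b),\qquad\omega_C=\mathcal O_C(a+b-4).$$
The normal bundle is a quotient of $\mathcal O_C(1)^4$, so $a\geq1$.

**Proposition 4.** *Under the hypotheses of b), there is a form $F$ of degree $a$ with $F\equiv u \pmod{\mathcal J_C^2}$.*

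*Proof of Proposition 4.* Put $j=\min(r,a)-1$. Then
$$(\mathfrak m^jM(C))_{a-1}=0.$$
If $r<a$ this is the hypothesis. If $r\ge a$ it holds because $M(C)_n=0$ for $n\le0$.

Since $j+1\le r$, the derivatives of $u$ of order $j+1$ are defined on $\widehat C$. Applying Euler's formula $j$ times gives, in $A(C)$,
$$(a-1)(a-2)\cdots(a-j)\,\partial_iu=\sum_{i_1,\dots,i_j} x_{i_1}\cdots x_{i_j}\,\partial_{i_1}\cdots\partial_{i_j}\partial_iu.$$
The coefficient on the left is non-zero. So the class of $\partial_iu$ in $M(C)$ lies in $(\mathfrak m^jM(C))_{a-1}=0$. Hence there are forms $F_i$ of degree $a-1$ with $\partial_iu\equiv F_i\pmod{\mathcal J_C}$.

As $r\ge2$, the section $\partial_iu$ is defined modulo $\mathcal J_C^2$. The difference $\partial_iu-F_i$ then lies in
$$H^0(\mathcal J_C/\mathcal J_C^2(a-1))=H^0(\mathcal O_C(-1))\oplus H^0(\mathcal O_C(a-b-1))=0.$$
Euler's formula modulo $\mathcal J_C^2$ now shows that $F=\frac1a\sum x_iF_i$ has the required property. $\square$

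Let $S$ be the surface $F=0$. It contains $C$ and is smooth at every point of $C$. Each component of $S$ meets $C$, hence contains it by this smoothness. Therefore $S$ is integral. The curve $C$ is a Cartier divisor on $S$, with $\mathcal O_S(C)|_C=\mathcal O_C(b)$.

The next step is the Chern class argument of [EGPS], which does not need $S$ to be smooth away from $C$.

**Proposition 5.** *We have $d=ab$.*

*Proof of Proposition 5.* Let $S_2$ be the scheme $F^2=0$. Near a point of $C$, lift $v$ to a function $\tilde v$; then $\mathcal J_C=(F,\tilde v)$. Another lift differs from $\tilde v$ by an element of $(F^2,F\tilde v,\tilde v^2)$, so on $S_2$ it is a unit multiple of $\tilde v$. The lifts therefore define a Cartier divisor on $S_2$, supported on $C$, which restricts to $C$ on $S$. In particular $\mathcal O_S(C)$ extends to a line bundle on $S_2$.

The logarithmic differentials of its transition functions give a class
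$$c\in H^1(S,\Omega^1_{S_2}|_S)=H^1(S,\Omega^1_{\mathbf P}|_S).$$
Let $h$ be the corresponding class of $\mathcal O(1)$. If $T\to S$ is a morphism from a smooth connected projective curve, the images of $c$ and $h$ in $H^1(T,\omega_T)=\mathbf k$ are the degrees on $T$ of $\mathcal O_S(C)$ and $\mathcal O_S(1)$. In particular $h\neq0$.

By the Euler sequence, $h^0(\mathcal O_S)=1$ and $h^1(\mathcal O_S(-1))=0$ imply $h^1(\Omega^1_{\mathbf P}|_S)\le1$. Thus $c=\lambda h$ for some $\lambda\in\mathbf k$.

Taking $T=C$ gives $bd=\lambda d$, so $\lambda=b$. Taking for $T$ the normalization of a general plane section of $S$ gives $d=\lambda a$. $\square$

To conclude we use the speciality theorem of Gruson and Peskine [GP]: an integral curve of degree $d$, with $s=s(C)$, satisfies
$$e(C)\le \frac ds+s-4,$$
and equality holds only for a complete intersection of type $(s,d/s)$.

If $C$ lay on a surface of degree $<a$, then Bézout's theorem on the integral surface $S$ would give $d<a^2\le ab$, against Proposition 5. So $s(C)=a$. Since $e(C)=a+b-4$ and $d=ab$, equality holds in the speciality theorem. This completes the proof of Theorem 1. $\square$

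**Remark 3.** For $a\geq2$, let $r_0(a)$ be the least order which forces a curve of type $(a,b)$, for every $b\ge a$, to be a complete intersection. Part b) gives $r_0(a)\le a$. Part a), with $\ell=1$, gives $r_0(4r+6)>r$. So the linear bound cannot be replaced by a sublinear one. We do not know the best constant.

## 3.

We turn to biliaison classes, still in characteristic zero. For a class $\mathcal L$, let $r(\mathcal L)$ be the supremum of the $r$ such that $\mathcal L$ contains a complete intersection of order $r$, and put $r(\mathcal L)=0$ if there is none.

**Theorem 2.** *The number $r(\mathcal L)$ is infinite if and only if $\mathcal L$ is the class of the ACM curves. If the Rao module $M$ of $\mathcal L$ is non-zero and $\mathfrak m^\rho M=0$, then $r(\mathcal L)\le\rho$. The finite values of $r(\mathcal L)$ are unbounded.*

*Proof.* A smooth complete intersection has every order. The inequality follows from Theorem 1 b), and the last statement from Theorem 1 a). $\square$

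For cyclic Rao modules, however long, the second order already suffices.

**Theorem 3.** *Let $C$ be a complete intersection of order 2, and suppose that $A(C)$ is generated by one element as an $R$-algebra. Then $C$ is a complete intersection. In particular $r(\mathcal L)\le1$ if the Rao module of $\mathcal L$ is non-zero and cyclic.*

*Proof.* We work on $\widehat C$, and write $A=A(C)$ and $\mathcal J$ for the ideal sheaf of $\widehat C$. The relation
$$dx_0\wedge\dots\wedge dx_3=du\wedge dv\wedge\omega$$
defines a nowhere vanishing homogeneous 2-form $\omega$ on $\widehat C$.

Cover $\widehat C$ by small open sets $U_i\subset\mathbf A^4$. On each, choose lifts $u_i,v_i$ of $u,v$, and vector fields $D_i,D_i'$ with
$$D_iu_i=D_i'v_i=1,\qquad D_iv_i=D_i'u_i=0.$$
The lifts agree modulo $\mathcal J^3$, so $D_i-D_j$ sends $u_i$ and $v_i$ into $\mathcal J^2$. It therefore restricts to a vector field $e_{ij}$ on $\widehat C$. In local coordinates which include $u_i,v_i$, the two normal terms of its divergence vanish on $\widehat C$. Hence
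$$\operatorname{div}_\omega e_{ij}=(\operatorname{div}D_i-\operatorname{div}D_j)|_{\widehat C}.\tag{1}$$
For $f\in A$ let $e(f)\in H^1(\mathcal O_{\widehat C})$ be the class of the cocycle $(e_{ij}f)$. The map $e$ is a derivation, and it vanishes on the image of $R$.

Contraction with the Euler field $E$ identifies $H^1(\Omega^2_{\widehat C})$ with $\bigoplus_n H^1(\omega_C(n))$. Let $\operatorname{Res}$ be the projection onto $H^1(\omega_C)=\mathbf k$. It vanishes on $dH^1(\Omega^1_{\widehat C})$. Indeed $i_E\,d\theta=-d\,i_E\theta$ for a 1-form $\theta$ of degree zero, and $d:H^1(\mathcal O_C)\to H^1(\omega_C)$ is zero. Now
$$d(f\,i_{e_{ij}}\omega)=(e_{ij}f+f\operatorname{div}_\omega e_{ij})\,\omega,$$
and the last term is a coboundary by (1). So
$$\operatorname{Res}(e(f)\,\omega)=0\qquad\text{for all }f\in A.\tag{2}$$

Write $A=R[\zeta]$. In characteristic zero, each $h\in A$ has the form $G'(\zeta)$ for a polynomial $G$ with coefficients in $R$. Applying (2) to $f=G(\zeta)$ gives $\operatorname{Res}(h\,e(\zeta)\,\omega)=0$ for all $h$. By Serre duality $e(\zeta)=0$, and so $e=0$. The derivation $e'$ defined by the fields $D_i'$ vanishes for the same reason.

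Given $f\in A$, choose local lifts $f_i$ modulo $\mathcal J^2$ with $D_if_i=D_i'f_i=0$ on $\widehat C$. Then
$$f_j-f_i=(e_{ij}f)\,u+(e'_{ij}f)\,v,$$
which is a coboundary in $\mathcal J/\mathcal J^2$. So $f$ lifts to a global section $\tilde f$ of $\mathcal O/\mathcal J^2$, which may be taken homogeneous if $f$ is.

Suppose $M(C)\ne0$. Take a homogeneous $f$ of least degree $n$ outside the image of $R$; then $n>0$. The derivatives $\partial_i\tilde f$ belong to $A_{n-1}$, so they come from $R$. Then so does $nf=\sum x_i\partial_i\tilde f$, a contradiction. Thus $M(C)=0$, and Theorem 1 b) applies. $\square$

**Example 1.** The order 2 in Theorem 3 cannot be lowered. Take $\deg s=\deg t=1$ and
$$\varphi=(x,y,z,w)=(s,\ t^2,\ st,\ t^3).$$
This is an embedding off the origin, since $t=z/x$ where $x\ne0$ and $t=w/y$ where $y\ne0$. Its conormal bundle has the basis
$$2\,dw-3t\,dy,\qquad 2t\,dz-2t^2dx-s\,dy,$$
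both of degree 3, and $Q=\mathbf k\cdot t$. Proposition 1 gives a smooth connected curve of degree 12 with normal bundle $\mathcal O_C(3)\oplus\mathcal O_C(3)$. Its Rao module is the cyclic module $R/(g_0,\dots,g_3)(-1)$, where the $g_i$ have degrees $1,2,2,3$. Its class therefore has $r(\mathcal L)=1$.
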